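\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Large Time Behavior with H\"older Hamiltonians]
{Large Time Behavior of Periodic Solutions of Uniformly Elliptic
Integro-Differential Equations with H\"older Continuous Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic viscosity solutions of fully nonlinear parabolic
integro-differential equations with ``mixed'' ellipticity. Barles,
Chasseigne, Ciomaga and Imbert proved that they behave like
$\lambda t+v(x)$ for large times if the diffusion is homogeneous, its
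order $\beta$ exceeds $1$, and the Hamiltonian is locally Lipschitz and
either sublinear or superlinear. We remove the homogeneity and growth
conditions and allow any $\beta\in(0,2)$. We then turn to H\"older
continuous Hamiltonians, for which the Strong Comparison Principle is
false. If the jump kernels dominate a fractional one, convergence
persists for H\"older exponents above $(4-\beta)/(5-\beta)$, and above
$2/3$ when the ellipticity is not mixed. The exponent $2/3$ is optimal,
already for the Laplacian. Convergence can also fail for
$\partial_tu-\Delta u+H(Du)=f(x)$ with $H$ and $f$ continuous.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how little has to be assumed on the Hamiltonian of
a uniformly parabolic integro-differential equation for its periodic
solutions to converge for large times.

\subsection{A model equation}

The reader can keep in mind the equation
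\begin{equation}\label{model}
\partial_tu-\Delta_{x_1}u+(-\Delta_{x_2})^{\beta/2}u
+\sum_{i=1,2}b_i(x_i)|D_{x_i}u|+H(Du)=f(x),
\end{equation}
where $x=(x_1,x_2)$ belongs to the torus $\T^d=\T^{d_1}\times\T^{d_2}$,
$\beta\in(0,2)$, the functions $b_i$ and $f$ are Lipschitz continuous and
$H$ is continuous. The diffusion is \emph{mixed}: it is local in $x_1$
and nonlocal in $x_2$.

\subsection{Aim}

We want to know whether
\begin{equation}\label{conv}
u(x,t)-\lambda t-v(x)\to0\quad\text{uniformly as }t\to+\infty
\end{equation}
for some solution $(\lambda,v)$ of the associated ergodic problem.
Barles, Chasseigne, Ciomaga and Imbert \cite{bcci14} proved this for
$\beta>1$ and for locally Lipschitz $H$ which are either asymptotically
$1$-homogeneous or superlinear, in the sense that
$\mu H(p/\mu)-H(p)\ge\eta(1-\mu)|p|^m$ for large $|p|$ and $\mu\le1$
close to $1$, with $m>1$. The natural question is whether any assumption
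on $H$ is needed. Our answer has three parts.
\begin{itemize}
\item[(i)] The behavior of $H$ at infinity plays no role:
\eqref{conv} holds for every locally Lipschitz $H$, every
$\beta\in(0,2)$ and every continuous initial datum.
\item[(ii)] It is enough that $H$ be locally $\alpha$-H\"older with
$\alpha>\frac{4-\beta}{5-\beta}$, and so $\alpha=4/5$ always works. If
the diffusion is not mixed, $\alpha>2/3$ is enough. These results also
hold for Hamiltonians $H(x,p)$.
\item[(iii)] Some regularity is needed. For
$\partial_tu-\Delta u+H(x,Du)=0$, \eqref{conv} fails for a Hamiltonian
which is $2/3$-H\"older in $p$. It also fails for a continuous
Hamiltonian of the form $H(p)-f(x)$.
\end{itemize}

The usual proof of \eqref{conv} relies on the Strong Comparison
Principle. In (ii) this principle is false, and $v$ need not be unique up
to constants. We argue differently. If \eqref{conv} fails, we find two
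ordered solutions whose difference $W\ge0$ vanishes somewhere at each
time and satisfies
\begin{equation}\label{key}
W(x,t)+W(x,s)\ge c\,|t-s|^2\quad\text{for all $x$ and all small }|t-s|.
\end{equation}
This says that $W$ is rarely small. On the other hand, ellipticity forces
$W$ to be small on a fixed portion of every small parabolic cylinder
below one of its zeros. Our exponents come from comparing these two
facts.

\subsection{The general framework}

We consider the Cauchy problem
\begin{equation}\label{main}
\partial_tu+\F[u]+H(x,Du)=0\ \text{ in }\T^d\times(0,+\infty),
\qquad u(\cdot,0)=u_0,
\end{equation}
where the source term is included in $H$ and, as in \cite{bcci14},
\[
\F[u]=\sum_{i=1,2}F_i\big(x_i,D_{x_i}u,D^2_{x_ix_i}u,\I_i[u]\big).
\]
We identify functions on $\T^d$ with periodic functions on $\R^d$, and
$\R^{d_i}$ with a subspace of $\R^d$. The $\I_i$ are the L\'evy-It\^o
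operators
\[
\I_i[u](x)=\int_{\R^{d_i}}\big(u(x+j_i(x_i,z))-u(x)
-Du(x)\cdot j_i(x_i,z)1_B(z)\big)\,d\mu_i(z),
\]
where $B$ is the unit ball. We allow $d_2=0$, in which case there is only
one block of variables.

\subsection{Known results}

The ergodic problem goes back to Lions, Papanicolaou and Varadhan
\cite{lpv}. Barles and Souganidis \cite{bs01} derived \eqref{conv} for
quasilinear parabolic equations from gradient bounds and the Strong
Maximum Principle. Their method was extended to mixed equations in
\cite{bcci14}, using the estimates of \cite{bcci12} and the maximum
principles of Ciomaga \cite{c12}. The examples of \cite{bcci14} also
discuss some purely fractional equations of order $\beta\le1$, and
suggest that $H(p)=|p|^m$ with $m<1$ can be treated in the same way.
Section~\ref{ss:nonunique} shows that the Strong Comparison Principle is
not available for \eqref{model} in that case.

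Later works deal with coercive Hamiltonians. Barles, Koike, Ley and Topp
\cite{bklt} treat purely nonlocal operators, for which maxima propagate
through the support of the measure and no linearization is needed.
Barles, Ley and Topp \cite{blt} allow a second order term; they use the
weak Bernstein method and then linearize. See \cite{cllt} for recent
regularity results in this setting. For local equations, Ley and Nguyen
\cite{ln17} prove convergence for Hamiltonians of arbitrary growth which
satisfy a superlinearity condition and are locally Lipschitz in $p$.
Coercivity lets these papers handle degenerate diffusions or a strong
dependence on $x$, which we do not consider.

For degenerate equations, convergence is known under conditions of strict
convexity type \cite{bs00,ln14,cgmt}, and travelling waves give
counterexamples otherwise \cite{bs00,ln14}. We know of no earlier
counterexample for an autonomous uniformly parabolic equation of the form
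\eqref{main}, and of no earlier threshold on the regularity of $H$ in
$p$.

Several of our tools are borrowed. The Lipschitz estimate follows the
method of Ishii and Lions \cite{il}, with the cones of \cite{bcci12} and
a concave profile of the kind used in coupling arguments (see \cite{pp}).
Time increments of solutions are already studied in \cite{bs00}. The
measure estimate is a variant of the Aleksandrov--Krylov argument with
sliding paraboloids (see \cite{krylov,savin}). The counterexamples are
inspired by Whitney's function which is not constant on a curve of
critical points \cite{whitney}.

\subsection{Organization of the article}

Section~\ref{sec:ass} contains the assumptions and their first
consequences. The ergodic problem is solved in Section~\ref{sec:erg}, and
the convergence theorem is proved in Section~\ref{sec:ltb}.
Section~\ref{sec:rem} lists some complements and what remains open. The
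counterexamples are built in Section~\ref{sec:ex}.

\section{Assumptions}\label{sec:ass}

The letters $C$ and $c$ denote positive constants which may change from
line to line. We fix $\beta\in(0,2)$, $c_0\in(0,1)$ and a modulus of
continuity $\omega$ such that
\begin{equation}\label{omega}
\omega(s)\le C(s^\tau+s)\quad\text{for some }\tau\in[0,1]
\text{ with }\tau>1-\beta.
\end{equation}
This is no restriction if $\beta>1$, since we can take $\tau=0$. The
following conditions are required for $i=1,2$; we omit the index of
$F_i$, $j_i$ and $\mu_i$.

\begin{itemize}
\item[(M)] (\textit{Measures and jumps})
$\int\min(1,|z|^2)\,d\mu<\infty$, and $j$ is Borel, and continuous and
periodic in $x$. For $z\in B$,
\[
|j(x,z)|\le C|z|,\qquad|j(x,z)-j(y,z)|\le C|z||x-y|.
\]
Moreover $\int_{B^c}|j(x,z)-j(y,z)|\,d\mu\le C|x-y|$.
\item[(F1)] (\textit{Lipschitz continuity}) $F(x,p,X,l)$ is continuous,
periodic in $x$, nonincreasing in $X$ and $l$, and Lipschitz in $(p,X,l)$
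uniformly in $x$.
\item[(F2)] (\textit{Regularity}) If $\kappa>0$ and
$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\kappa|\xi-\zeta|^2$ for all
$\xi,\zeta$, then
\[
F(y,p,Y,l)-F(x,p,X,l)\le\omega\big(\kappa|x-y|^2+(1+|p|)|x-y|\big).
\]
\item[(E)] (\textit{Ellipticity}) $\T^{d_i}=U_i\cup J_i$, where $U_i$ and
$J_i$ are closed and possibly empty. For $x\in U_i$ and $Y\ge0$,
\[
F(x,p,X+Y,l)\le F(x,p,X,l)-c_0\tr Y.
\]
For $x\in J_i$, we have $F(x,p,X,l+k)\le F(x,p,X,l)-c_0k$ if $k\ge0$,
$|j(x,z)|\ge c_0|z|$ if $z\in B$, and
\[
\int_{\mathcal C_{\eta,r}(e)}|j(x,z)|^2\,d\mu
\ge c_0\,\eta^{\frac{d_i-1}2}r^{2-\beta}
\qquad(|e|=1,\ 0<\eta,r<1).
\]
Here $\mathcal C_{\eta,r}(e)=\{z\in B:|j|\le r,\ j\cdot e\ge(1-\eta)|j|\}$
if $\beta\le1$. If $\beta>1$, $j\cdot e$ is replaced by $|j\cdot e|$.
\item[(H)] (\textit{Hamiltonian}) $H\in C(\T^d\times\R^d)$ and
\[
|H(x,p)-H(y,p)|\le\omega\big((1+|p|)|x-y|\big).
\]
\end{itemize}
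These are our \emph{standing assumptions}. For non-Lipschitz Hamiltonians
we also use
\begin{itemize}
\item[(E$^+$)] The interiors of $U_i$ and $J_i$ cover $\T^{d_i}$, and for
$x\in J_i$ and Borel $G\ge0$,
\[
\int_BG(j(x,z))\,d\mu(z)\ge c_0\int_{|w|<c_0}G(w)\frac{dw}{|w|^{d_i+\beta}}.
\]
\end{itemize}
The regularity of $H$ in $p$ is measured by
\[
\omega_L(s)=\sup\{|H(x,p+q)-H(x,p)|:\ x\in\T^d,\ |p|\le L,\ |q|\le s\}.
\]

\subsection*{Comments on the assumptions}

All of them hold for \eqref{model}, with $U_1=\T^{d_1}$ and
$J_2=\T^{d_2}$. For $\beta>1$, (M), (F1), (F2) and (E) are the structure
conditions of \cite{bcci14}, with three points made explicit in the form
in which the proofs use them: ellipticity holds at every matrix, the cone
condition is uniform in $e$ and $\eta$, and $p$ is not tied to $\kappa$
in (F2). We drop their homogeneity assumption (F0), their bound (M2) on
the singularity of $\mu_i$, and their alternative (H-a)/(H-b).

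We use the viscosity solutions of \cite{bi08}, and the nonlocal
Jensen-Ishii Lemma proved there (see \cite[Section 2]{blt} for its
parabolic use). In the form below, the errors in the matrix inequality
and the integrals over $\{|z|<\delta\}$ are absorbed in $o(1)$ by (F1).
We write $X_i$ for the diagonal blocks of a matrix $X$.

\begin{lemma}\label{lem:ji}
Let $u$ be a subsolution and $v$ a supersolution of the equation in
\eqref{main}. Assume that $u(x,t)-v(y,t)-\Phi(x,y,t)$ has a maximum,
global in space and local in time, at a point $(x,y,t)$ near which $\Phi$
is $C^{2,1}$. Set $p=D_x\Phi$ and $p'=-D_y\Phi$. Let $l_i$ be the part of
$\I_i[u](x,t)$ over $\{|z|\ge\delta\}$, computed with $p$ in place of
$Du$, and define $l_i'$ likewise from $v,y,p'$. Then there are matrices
$X,Y$, depending on $\delta$, such that
$\mathrm{diag}(X,-Y)\le D^2\Phi$ and, as $\delta\to0$,
\begin{multline}\label{ji}
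\partial_t\Phi\le\sum_i\big[F_i(y_i,p_i',Y_i,l_i')-F_i(x_i,p_i,X_i,l_i)\big]\\
+H(y,p')-H(x,p)+o(1).
\end{multline}
For the equation $\epsilon u+\F[u]+H(x,Du)=\mathrm{const}$, the same
holds with $\epsilon(u(x)-v(y))$ in place of $\partial_t\Phi$.
\end{lemma}

The next lemma is the standard linearization.

\begin{lemma}\label{lem:lin}
Let $W=v-u$, where $u,v$ are solutions which are $L$-Lipschitz in $x$.
Let $(a,q,Z)$ be in the parabolic subjet of $W$ at $(x,t)$, and let
$\ell_i\in(-\infty,+\infty]$ be $\I_i[W](x,t)$ computed with $q$ in place
of $DW$. Then, with $\varpi(s)=Cs+\omega_L(s)$ and $0\cdot\infty=0$,
\[
a+\varpi(|q|)\ge\sum_i\big(\tr(A_iZ_i)+k_i\ell_i\big)
\]
for some $0\le A_i\le CI$ and $0\le k_i\le C$. For each $i$, either
$A_i\ge c_0I$, or $k_i\ge c_0$ and $x_i\in J_i$. Moreover $A_i\ge c_0I$
if $x_i\in\operatorname{int}U_i$, and $k_i\ge c_0$ if
$x_i\in\operatorname{int}J_i$.
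\end{lemma}

\begin{proof}
Let a periodic $\varphi\in C^{2,1}$ touch $W$ strictly from below at
$(x,t)$. Apply Lemma~\ref{lem:ji} with
$\Phi=\frac\kappa2|x-y|^2-\varphi(y,t)$, and let $\delta\to0$ and then
$\kappa\to\infty$. The maximum points $(\bar x,\bar y,\bar t)$ tend to
$(x,x,t)$, with $\kappa|\bar x-\bar y|^2\to0$, $|p|\le L$ and
$p'=p+D\varphi$. We have $l_i\le l_i'-\I_i[\varphi](x,t)+o(1)$. Indeed,
on $B$ maximality gives this up to the error
\[
\frac\kappa2\int_B|j_i(\bar x_i,z)-j_i(\bar y_i,z)|^2d\mu_i
\le C\kappa|\bar x-\bar y|^2,
\]
and on $B^c$ it follows from Fatou's lemma. We use (H), and (F2) for the
matrices $X_i$ and $Y_i-(D^2\varphi)_i$. Then \eqref{ji} becomes
\begin{multline*}
-\partial_t\varphi\le\varpi(|D\varphi|)+o(1)\\
+\sum_i\big[F_i(\bar y_i,p_i,Y_i,l_i')
-F_i(\bar y_i,p_i,Y_i-(D^2\varphi)_i,l_i'-\I_i[\varphi])\big].
\end{multline*}
By the mean value theorem for Lipschitz functions, each bracket equals
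$-\tr(A_i(D^2\varphi)_i)-k_i\I_i[\varphi]$, with coefficients as in (F1)
and (E) at $\bar y_i$. Passing to the limit along a subsequence gives the
result with $\varphi$ in place of $W$. Finally, take test functions
$\varphi_n\ge\varphi_1$ whose jets tend to $(a,q,Z)$ and such that
$\varphi_n(\cdot,t)\to W(\cdot,t)$ pointwise, and use Fatou's lemma.
\end{proof}

When $\varphi$ depends only on $t$, this computation needs no Lipschitz
bound and applies to semicontinuous sub- and supersolutions. It therefore
proves the comparison principle for \eqref{main}, and for the stationary
equation with $\epsilon>0$. If $u_0$ is smooth, Perron's method with the
barriers $u_0\pm Ct$ gives a continuous solution of \eqref{main}, which
is Lipschitz in $t$ by comparison. Since the uniform distance between two
solutions is nonincreasing in time, \eqref{main} has a unique solution
for every $u_0\in C(\T^d)$.

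\section{The stationary ergodic problem}\label{sec:erg}

\begin{theorem}\label{thm:erg}
Under the standing assumptions, there is a unique $\lambda\in\R$ for
which
\begin{equation}\label{erg}
\lambda+\F[v]+H(x,Dv)=0\quad\text{in }\T^d
\end{equation}
has a continuous solution, and all continuous solutions are Lipschitz. If
$H$ is locally Lipschitz in $p$, the solution is unique up to an additive
constant.
\end{theorem}

\begin{proof}
We rely on two propositions, which are proved afterwards.

\begin{proposition}\label{prop:lip}
There is a constant $L_*$ such that every continuous periodic solution of
$\epsilon v+\F[v]+H(x,Dv)=\mathrm{const}$, with $\epsilon\ge0$, is
$L_*$-Lipschitz. If $u_0$ is $L_0$-Lipschitz, the solution of
\eqref{main} is $L_*(1+L_0)$-Lipschitz in $x$ for all $t$.
\end{proposition}

\begin{proposition}\label{prop:smp}
Assume that $H$ is locally Lipschitz in $p$. Let $W\ge0$ be the
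difference of two Lipschitz solutions on $\T^d\times\R$. If $W(\cdot,0)$
vanishes somewhere, it vanishes identically.
\end{proposition}

Let $v^\epsilon$ solve $\epsilon v+\F[v]+H(x,Dv)=0$. Comparison with
constants gives $|\epsilon v^\epsilon|\le C$. By
Proposition~\ref{prop:lip}, a subsequence of
$(\epsilon v^\epsilon(0),v^\epsilon-v^\epsilon(0))$ converges uniformly
to a solution $(\lambda,v)$ of \eqref{erg}. If $(\lambda',v')$ is another
solution, then $\lambda t+v$ and $\lambda't+v'$ stay at bounded distance,
so $\lambda=\lambda'$. The last assertion is Proposition~\ref{prop:smp}
for $W=v-v'-\min(v-v')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
We treat the evolution equation; the stationary case is the same, with
$L_0=0$. Fix $\theta\in(0,1)$ with $1-\beta+\theta(d+1)/2\le\tau$. For
$K\ge1$, set
\[
R=2\sqrt d,\qquad\phi(s)=\int_0^se^{-Kr^\theta}dr,\qquad
L=(1+L_0)e^{KR^\theta}.
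\]
We show that $u(x,t)-u(y,t)\le L\phi(|x_1-y_1|+|x_2-y_2|)$ if $K$ is
large. The constants below do not depend on $K$, $L_0$ or $u$.

\smallskip\noindent\emph{Step 1: doubling the variables.}
Let $n$ be smooth, convex and radial, with $n(a)=|a|$ for $|a|\ge1$. Then
$n_\eps=\eps n(\cdot/\eps)$ is $1$-Lipschitz and, for all $a,h$,
\begin{equation}\label{neps}
n_\eps(a+h)-n_\eps(a)-Dn_\eps(a)\cdot h\le\frac{C|h|^2}{\max(|a|,\eps)}.
\end{equation}
Set $\Psi(a)=L\phi(n_\eps(a_1)+n_\eps(a_2))$. If our claim is false,
there are $T,\iota>0$ such that the maximum of
$u(x,t)-u(y,t)-\Psi(x-y)-\iota/(T-t)$ is bounded below by a positive
number as $\eps\to0$. By periodicity, it is attained at a point where
$a=x-y\in[-\frac12,\frac12]^d$. There $t>0$, and $|a|$ stays away from
$0$ as $\eps\to0$. The two blocks play the same role, so we may assume
that $|a_1|\ge\max(|a_2|,2\eps)$. Set
\[
\rho=n_\eps(a_1)+n_\eps(a_2),\qquad P=L\phi'(\rho),\qquad\hat a=a_1/|a_1|.
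\]
Then $|a_1|\le\rho\le2|a_1|\le R$ and $P\ge1$. In Lemma~\ref{lem:ji} we
have $p=p'$ and $|p|\le2P$.

Write $j=j_i(x_i,z)$ and $j'=j_i(y_i,z)$, and let $T_i(z)$ be the
integrand of $l_i-l_i'$. By maximality,
\[
T_i(z)\le\Psi(a+j-j')-\Psi(a)-p\cdot(j-j')1_B(z).
\]
The concavity of $\phi$, \eqref{neps} and (M) give
$\int T_i^+d\mu_i\le CP\rho$. Also, (F2) applies to $X_i,Y_i$ with
$\kappa=CP/\max(|a_i|,\eps)$. Since $\omega(CP\rho)\le CP\rho^\tau$ by
\eqref{omega}, each bracket in \eqref{ji} is at most $CP\rho^\tau$, and so
is $H(y,p)-H(x,p)$. It is thus enough to show that, as $\delta\to0$, the
first bracket is at most
\begin{equation}\label{gain}
(C-cK^\sigma)P\rho^\tau,
\end{equation}
where $\sigma=1$ if $\beta\le1$ and $\sigma=\beta-1$ otherwise. Indeed,
this contradicts $\partial_t\Phi\ge0$ for large $K$. Below, $\perp$
denotes the projection on the orthogonal of $\hat a$ in $\R^{d_1}$.

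\smallskip\noindent\emph{Step 2: the case $x_1\in U_1$.}
With $\kappa=P/|a_1|$, the matrix inequality gives
\[
X_1\xi\cdot\xi-Y_1\zeta\cdot\zeta\le\kappa|(\xi-\zeta)^\perp|^2,\qquad
X_1\hat a\cdot\hat a\le L\phi''(\rho)=-\theta KP\rho^{\theta-1}.
\]
Define a quadratic form by
$Z\zeta\cdot\zeta=\sup_\xi\big(X_1\xi\cdot\xi-2\kappa|(\xi-\zeta)^\perp|^2\big)$.
It is finite, and (F2) applies to $Z,Y_1$ with $2\kappa$. Moreover
$Z\ge X_1$ and $Z\hat a\cdot\hat a\ge0$, so
$\tr(Z-X_1)\ge\theta KP\rho^{\theta-1}\ge cKP\rho^\tau$. Now (E) gives
\eqref{gain}.

\smallskip\noindent\emph{Step 3: the case $x_1\in J_1$.}
Take $\eta=\frac14(\rho/R)^\theta$. Take $r=c\rho$ if $\beta\le1$ and
$r=c\rho/K$ if $\beta>1$, with $c$ small. For
$z\in\mathcal C_{\eta,r}(-\hat a)$ we have
$|j-j'|\le C\rho|z|\le C\rho|j|$. Hence
\[
|j|,|j'|\le|a_1|/8,\qquad|j^\perp|^2+|j'^\perp|^2\le C\rho^\theta|j|^2.
\]
For such $z$ we move $x$ and $y$ separately, and get
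\[
T_1(z)\le\big[\Psi(a+j)-\Psi(a)-p\cdot j\big]
+\big[\Psi(a-j')-\Psi(a)+p\cdot j'\big].
\]
The number $h=|a_1+j|-|a_1|$ satisfies
$0\le h-\hat a\cdot j\le|j^\perp|^2/|a_1|$, and the same holds with $-j'$
in place of $j$. In particular $|h|\ge|j|/2$, and $h<0$ if $\beta\le1$.
We have $-\phi''\ge-c\,\phi''(\rho)$ on $(0,\rho+\rho/K]$, and this
interval contains $\rho+h$. Therefore
\[
T_1(z)\le cL\phi''(\rho)|j|^2+CP\frac{|j^\perp|^2+|j'^\perp|^2}{\rho}
\le(C-cK)P\rho^{\theta-1}|j|^2.
\]
For large $K$, the cone condition and the choice of $\theta$ give
\[
\limsup_{\delta\to0}(l_1-l_1')
\le CP\rho-cKP\rho^{\theta-1}\eta^{\frac{d-1}2}r^{2-\beta}
\le(C-cK^\sigma)P\rho^\tau.
\]
Since $F_1$ decreases in $l$ at rate at least $c_0$, \eqref{gain}
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smp}]
This is Hopf's argument, as in \cite{c12}. Assume that $W(x_0,0)=0$ and
that $W>0$ on $Q\times[-t_0,t_0]$, with $Q$ a closed cube. Choose
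$\varrho\in C^\infty(\T^d)$ with $|D\varrho|\ge2$ outside $Q$ (a sum of
functions of one variable will do), and $\Lambda$ with
$\Lambda t_0^2>\operatorname{osc}\varrho$. Let
$\psi=e^{-K(\varrho(x)+\Lambda t^2)}$.

For $\iota>0$, $W-\iota\psi$ has a negative minimum at some $(x,t)$. There
$\psi\ge\psi(x_0,0)$, so $|t|<t_0$. Also $W\le\iota\max\psi$, so
$x\notin Q$ if $\iota$ is small. We apply Lemma~\ref{lem:lin}, where
$\ell_i\ge\iota\I_i[\psi]$ and $\varpi(s)\le Cs$ for $s\le1$, and divide
by $\iota K\psi$. With $h_i=\varrho(x+j_i)-\varrho(x)$, we get
\[
\sum_i\Big(KA_iD_{x_i}\varrho\cdot D_{x_i}\varrho
+\frac{k_i}K\int\big(e^{-Kh_i}-1+Kh_i\big)d\mu_i\Big)\le C,
\]
with $C$ independent of $K$. All the terms are nonnegative. Pick $i$ with
$|D_{x_i}\varrho|\ge1$. If $A_i\ge c_0I$, the sum is at least $c_0K$.
Otherwise $k_i\ge c_0$ and $x_i\in J_i$. We then integrate over
$\mathcal C_{1/2,r}(-D_{x_i}\varrho/|D_{x_i}\varrho|)$, with $r$ a small
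constant if $\beta\le1$ (so that $h_i\le0$) and $r=1/K$ if $\beta>1$. On
this set the integrand is at least $cK^2|j_i|^2$, so the sum is at least
$cK^\sigma$. Both cases are impossible for large $K$.
\end{proof}

\section{Large Time Behavior}\label{sec:ltb}

\begin{theorem}\label{thm:conv}
In addition to the standing assumptions, assume one of the following, for
every $L>0$ and as $s\to0$.
\begin{itemize}
\item[(a)] $\omega_L(s)=O(s)$.
\item[(b)] $\omega_L(s)=o\big(s^{\frac{4-\beta}{5-\beta}}\big)$ and
{\rm(E$^+$)} holds.
\item[(c)] $\omega_L(s)=o(s^{2/3})$, {\rm(E$^+$)} holds, and the
ellipticity is not mixed: either $d_2=0$ or $U_1\times U_2=\T^d$.
\end{itemize}
Then, for every $u_0\in C(\T^d)$, the solution of \eqref{main} satisfies
\eqref{conv} for some solution $(\lambda,v)$ of \eqref{erg}.
\end{theorem}

\begin{proof}
Replacing $H$ by $H+\lambda$, we assume that $\lambda=0$. By comparison,
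the set of initial data for which $u(\cdot,t)$ converges is closed in
$C(\T^d)$, and limits solve \eqref{erg}. So we may assume that $u_0$ is
smooth. Then $u$ is bounded by Theorem~\ref{thm:erg}, and Lipschitz in
$(x,t)$ by Proposition~\ref{prop:lip}.

\smallskip\noindent\emph{Step 1: time increments.}
For $h\in\R$, the quantity $\max_x(u(x,t+h)-u(x,t))$ is nonincreasing for
$t\ge|h|$. Its limit $M(h)$ is a bounded continuous function of $h$, with
$M(0)=0$. Along some sequence $t_n\to\infty$, $u(\cdot,t_n+\cdot)$
converges locally uniformly to a Lipschitz solution $U$ on
$\T^d\times\R$, and
\[
\max_x\big(U(x,t+h)-U(x,t)\big)=M(h)\quad\text{for all }t,h\in\R.
\]
If $M\equiv0$, then $U=v(x)$ solves \eqref{erg}. Since
$\|u(\cdot,t)-v\|_\infty$ is nonincreasing, \eqref{conv} holds.

Assume from now on that $M\not\equiv0$. Being bounded and nonconstant,
$M$ is not convex, so it exceeds one of its chords somewhere. Hence, for
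some small $c>0$, the function $M(h)+ch^2/2$ minus an affine function has
a local maximum at some $h_0$. This gives
\[
M(h_0+h)+M(h_0-h)\le2M(h_0)-ch^2\quad\text{for small }|h|.
\]
Set $W(x,t)=M(h_0)+U(x,t)-U(x,t+h_0)$. It is the difference of two
Lipschitz solutions, and $\min_xW(x,t)=0$ for all $t$. Pairing the four
values of $U$ crosswise,
\begin{align*}
W(x,t)+W(x,s)&=2M(h_0)-[U(x,t+h_0)-U(x,s)]-[U(x,s+h_0)-U(x,t)]\\
&\ge2M(h_0)-M(h_0+t-s)-M(h_0-t+s).
\end{align*}
This proves \eqref{key}. In particular $W(\cdot,0)\not\equiv0$, since
otherwise $W(\cdot,t)$ would be positive for small $t\ne0$. In case (a),
this contradicts Proposition~\ref{prop:smp}.

\smallskip\noindent\emph{Step 2: a zero with local diffusion.}
We now assume (b) or (c). After a translation, $0$ is a boundary point of
$\{W(\cdot,0)=0\}$. Suppose that $0\in\operatorname{int}J_i$ for every
block $i$. At any zero $x$ of $W(\cdot,0)$ near $0$, Lemma~\ref{lem:lin}
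with the jet $(0,0,0)$ gives $\ell_i=0$. By (E$^+$), $W(x+w,0)=0$ for all
$w\in\R^{d_i}$ with $|w|<c_0$. Using the blocks one after the other, we
find that $W(\cdot,0)$ vanishes near $0$, which is false.

Hence $0\in\operatorname{int}U_i$ for at least one $i$. We write
$x=(\xi,y)$, where $\xi\in\R^n$ gathers the blocks with this property. If
a block $y$ remains, then $0\in\operatorname{int}J_i$ for that block and
we set $b=\beta$. Otherwise we set $b=2$; this is always so in case (c).
In all cases,
\begin{equation}\label{small}
\varpi(s)=o\big(s^{\frac{4-b}{5-b}}\big)\quad\text{as }s\to0.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
We use the following estimate, whose proof is given below. Let
$Q_r=\{|x|\le4r\}\times[-r^2,0]$.

\begin{lemma}\label{lem:meas}
There are $r_0,c,C>0$ such that, if $0<r<r_0$, $\nu>0$ and
$\varpi(3\nu r)\le\nu$, then
\[
\big|\{W\le C\nu r^b\}\cap Q_r\big|\ge c\,r^{d+2}.
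\]
\end{lemma}

Fix $\eps>0$ and take $\nu=\eps r^{4-b}$. By \eqref{small}, the lemma
applies for small $r$, and
$|\{W\le C\eps r^4\}\cap Q_r|\ge c\,r^{d+2}$. By \eqref{key}, for each
$x$ the times $t\in[-r^2,0]$ at which $W(x,t)\le C\eps r^4$ form a set of
diameter at most $C\sqrt\eps\,r^2$. So $c\le C\sqrt\eps$, which is false
for small $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meas}]
For $\zeta\in\R^n$, set
\[
g(\zeta,t)=\min_{x\in\R^d}\Big(\frac{W(x,t)}\nu+|x-(\zeta,0)|^2\Big),
\qquad h(\zeta,t)=\frac{|\zeta|^2-g(\zeta,t)}2.
\]
Then $g\ge0$ is continuous and $h$ is convex in $\zeta$. For all
$x'=(\xi',y')$, $\zeta'$ and $t'$,
\begin{equation}\label{dual}
W(x',t')/\nu\ge2\xi'\cdot\zeta'-2h(\zeta',t')-|x'|^2,
\end{equation}
with equality when $x'$ is a minimizer for $g(\zeta',t')$.

\smallskip\noindent\emph{Step 1: the equation at a contact point.}
Let $|\zeta|<r$ and $g(\zeta,t)<2r^2$, and let $x$ be a minimizer. Then
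$|x|\le3r$, $W(x,t)\le2\nu r^2$, and $q=2\nu((\zeta,0)-x)$ satisfies
$|q|\le3\nu r$. By minimality,
\[
G(w):=W(x+w,t)-W(x,t)-q\cdot w+\nu|w|^2\ge0.
\]
Since $W\ge0$, (M) gives $\ell_i\ge\int_BG(j_i)\,d\mu_i-C\nu$. Suppose
that $(\nu a,q,\nu(Y-2I))$ is in the subjet of $W$ at $(x,t)$, where
$Y\ge0$ acts on the variables $\xi$. For small $r$, Lemma~\ref{lem:lin},
(E$^+$) and $\varpi(|q|)\le\nu$ give
\begin{equation}\label{contact}
c_0\tr Y+\frac{c_0^2}\nu\int_{|w|<r}G(0,w)\frac{dw}{|w|^{d-n+\beta}}
\le a+C_1,
\end{equation}
with $C_1\ge1$ independent of $r$ and $\nu$. The integral is over
$\R^{d-n}$, and is absent if $n=d$.

\smallskip\noindent\emph{Step 2: the time derivative.}
If $a$ is a subgradient of $g(\zeta,\cdot)$ at $t$, then \eqref{dual}
provides such a jet with $Y=0$, so $a\ge-C_1$. Thus $g(\zeta,t)+C_1t$ is
nondecreasing on every interval where $g(\zeta,\cdot)<2r^2$. Since
$W(0,0)=0$, we have $g(\zeta,0)<r^2$. It follows that $g<2r^2$ on
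\[
\Omega=\{|\zeta|<r\}\times(-r^2/C_1,0),
\]
and that the integral in time of $\partial_tg+C_1\ge0$ is at most $2r^2$.
Hence $\partial_tg\le3C_1$ on at least half of $\Omega$.

The function $h-C_1t/2$ is convex in $\zeta$ and nonincreasing in $t$ on
$\Omega$. By Krylov's theorem \cite[Appendix 2]{krylov}, such a function
has at almost every point a Taylor expansion of order two in $\zeta$ and
one in $t$, with remainder $o(|\zeta'-\zeta|^2+|t'-t|)$. So there is a
compact set $\mathcal G\subset\Omega$, with $|\mathcal G|\ge c\,r^{n+2}$,
at whose points $h$ has such an expansion and $\partial_tg\le3C_1$.

\smallskip\noindent\emph{Step 3: the contact set is large.}
Let $(\zeta,t)\in\mathcal G$, and let $x=(\xi,y)$ be a minimizer. By
\eqref{dual}, $\xi=Dh(\zeta,t)$. Let $e$ be a unit eigenvector of
$D^2h(\zeta,t)$, with eigenvalue $\gamma\ge0$. For $s>0$, we take
$\zeta'=\zeta+s\,(e\cdot(\xi'-\xi))\,e$ in \eqref{dual}. This gives a jet
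with $a=\partial_tg$ and $Y=(4s-2s^2\gamma)\,e\otimes e$. If
$s\gamma\le1$, then \eqref{contact} gives $2c_0s\le4C_1$. Therefore
$\gamma\ge c_0/(2C_1)$.

The Monge-Amp\`ere measure of $h(\cdot,t)$ dominates
$\det D^2h\,d\zeta$. Integrating in time, we see that the compact set
$\Gamma=\{(Dh(\zeta,t),t):(\zeta,t)\in\mathcal G\}$ satisfies
\[
|\Gamma|\ge\int_{\mathcal G}\det D^2h\,d\zeta\,dt\ge c\,r^{n+2}.
\]
If $n=d$, then $W\le2\nu r^2$ on $\Gamma$ and we are done. Otherwise, let
$(\xi,t)\in\Gamma$ and let $(\xi,y)$ be a corresponding minimizer. By
\eqref{contact}, the mean of $G(0,w)$ over $\{|w|<r\}$ is at most
$C\nu r^\beta$. Hence
\[
W(\xi,y+w,t)\le G(0,w)+5\nu r^2\le C\nu r^\beta
\]
on at least half of this ball. Fubini's theorem ends the proof.
\end{proof}

\section{Remarks and Extensions}\label{sec:rem}

For every $H$ satisfying (H), Theorem~\ref{thm:erg} shows that
$u-\lambda t$ is bounded. If (E$^+$) holds and $J_i=\T^{d_i}$ for every
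block, then \eqref{conv} holds with no further condition on $H$, since
Step 2 of the proof of Theorem~\ref{thm:conv} already gives a
contradiction. This is the mechanism used in \cite{bklt}. The regularity
of $H$ thus matters only because of the local directions.

Theorem~\ref{thm:ex} below shows that $o(s^{2/3})$ cannot be replaced by
$O(s^{2/3})$ in case (c). Three questions remain open.
\begin{itemize}
\item For mixed operators, we do not know whether convergence holds for
H\"older exponents in $(\frac23,\frac{4-\beta}{5-\beta}]$. This gap
closes as $\beta\to2$.
\item For Hamiltonians $H(p)-f(x)$, continuity is not enough, but the
best exponent might be smaller than $2/3$.
\item Our counterexamples live in high dimension, and we do not know the
smallest possible one.
\end{itemize}

\section{Examples}\label{sec:ex}

In this section $\F[u]=-\Delta u$. Adding variables $x_2$ on which
nothing depends turns each example into one for the mixed operator of
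\eqref{model}.

\subsection{Failure of the Strong Comparison Principle}\label{ss:nonunique}

Let $0<m<1$ and $k=\frac{2-m}{1-m}$. Take $a>0$ so small that
$c=(ak)^m-ak(k-1)>0$, and consider on $\T$ the equation
\[
-v''+|v'|^m=c\,\dist(x,\tfrac12\Z)^{k-2}.
\]
The function $\overline v=a\dist(x,\Z)^k$ is a supersolution. Take a
smooth nonnegative function equal to $0$ near $0$ and to $1$ near
$\frac12$. A small multiple $\underline v$ of it is a subsolution lying
below $\overline v$. The solution of the evolution equation starting from
$\underline v$ is nondecreasing in $t$ and stays below $\overline v$. By
Proposition~\ref{prop:lip}, it converges to a stationary solution $v$
with $v(0)=0<v(\frac12)$. Then $v(\cdot+\frac12)$ is another solution,
and the difference is not constant. So the uniqueness statement of
Theorem~\ref{thm:erg} fails for every H\"older exponent below $1$.

\subsection{Failure of convergence}

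\begin{theorem}\label{thm:ex}
In each of the following classes, there are a dimension $d$, a
Hamiltonian satisfying {\rm(H)} and a Lipschitz initial datum such that
the solution of $\partial_tu-\Delta u+H(x,Du)=0$ on $\T^d$ is bounded
(so that $\lambda=0$) and does not converge as $t\to\infty$.
\begin{itemize}
\item[(i)] $|H(x,p)-H(x,\tilde p)|\le C|p-\tilde p|^{2/3}$ for all
$x,p,\tilde p$.
\item[(ii)] $H(x,p)=H(p)-f(x)$, with $H$ and $f$ continuous.
\end{itemize}
\end{theorem}

We trap the solution between a time-periodic subsolution and a
time-periodic supersolution. Both are built from a snowflake curve and a
function which is flat along this curve and recovers its parameter.

\begin{lemma}\label{lem:snow}
Let $S\subset\R^k$ be compact and $q\ge2$. There are $n$ and continuous
maps $\gamma:S\to\R^n$ and $\Theta:\R^n\to\R^k$ such that, for $a,b\in S$
and $x\in\R^n$,
\[
|\gamma(a)-\gamma(b)|^q\le C|a-b|,\qquad|\Theta(x)-a|\le C|x-\gamma(a)|^q.
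\]
Outside $\gamma(S)$, $\Theta$ is smooth and
$|D^l\Theta|\le C\dist(\cdot,\gamma(S))^{q-l}$ for $l=1,2$.
\end{lemma}

\begin{proof}
Assouad's theorem \cite{assouad} gives $\gamma$ such that
$|\gamma(a)-\gamma(b)|^q/|a-b|$ lies between two positive constants. Let
$(\varphi_Q)$ be a Whitney partition of unity of
$\R^n\setminus\gamma(S)$, so that
$|D^l\varphi_Q|\le C\dist(\cdot,\gamma(S))^{-l}$
\cite[Chapter VI]{stein}. Let $\gamma(a_Q)$ be a point of $\gamma(S)$
closest to the cube $Q$. Set $\Theta=\sum\varphi_Qa_Q$ outside
$\gamma(S)$ and $\Theta=\gamma^{-1}$ on $\gamma(S)$. On the support of
$\varphi_Q$ we have
$|a_Q-a|\le C|\gamma(a_Q)-\gamma(a)|^q\le C|x-\gamma(a)|^q$. The estimates
follow from $\Theta-a=\sum\varphi_Q(a_Q-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We take $q=2$ for (i) and $q=3$ for (ii), and set $\alpha=q/(2q-1)$.
Apply Lemma~\ref{lem:snow} to the unit circle, parametrized by
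$e(t)=(\cos t,\sin t)$, and write $\gamma_t=\gamma(e(t))$. We shrink the
curve into a small ball, cut $\Theta$ off outside a slightly larger one
and periodize. The estimates of the lemma then hold on $\T^n$. The map
$\Theta$ is $C^{1,1}$ if $q=2$ and $C^2$ if $q=3$. Let $\mathcal K_0$ be
the image of the curve.

\smallskip\noindent\emph{Step 1: the barriers.}
For a large constant $N_0$, set
\[
P(x,t)=\min_{\sigma\in\R,\ k\in\Z^n}
\big(|x-\gamma_\sigma-k|^{2q}+N_0(t-\sigma)^2\big).
\]
This function is Lipschitz, and periodic in $x$ and $t$. Let $(\sigma,k)$
be a minimizer and $R=|x-\gamma_\sigma-k|\le\sqrt n$. Comparing with
$(t,k)$ gives $N_0(t-\sigma)^2\le CR^{2q}+C(t-\sigma)^2$. So, for $N_0$
large,
\begin{equation}\label{clock}
|t-\sigma|\le R^q,\qquad|\Theta(x)-e(t)|\le CR^q\le C\sqrt{P(x,t)}.
\end{equation}
For $x=(x',x'')\in\T^n\times\T^n$ and a large constant $A\ge1$, define
\begin{align*}
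\underline u(x,t)&=e(t)\cdot\Theta(x'')-AP(x',t),\\
\overline u(x,t)&=\Theta(x')\cdot(\Theta(x'')-e(t))+AP(x'',t).
\end{align*}
By \eqref{clock}, if $A$ is large,
\begin{multline}\label{order}
\underline u(x,t)-\overline u(x,s)
=\cos(t-s)-(\Theta(x')-e(t))\cdot(\Theta(x'')-e(s))\\
-AP(x',t)-AP(x'',s)\le\cos(t-s).
\end{multline}
At $x^*=(\gamma_0,\gamma_0)$ we have $\underline u(x^*,0)=1$ and
$\overline u(x^*,0)=0$.

\smallskip\noindent\emph{Step 2: the equation.}
Let $r',r''$ be the distances from $x',x''$ to $\mathcal K_0$, and let
$a^\perp$ now denote the rotation of $a\in\R^2$ by $\pi/2$. Set
\begin{gather*}
H_0(p)=A\big(|p''|^\alpha-|p'|^\alpha\big),\qquad
V(x)=\big(0,D\Theta(x'')^T\Theta(x')\big),\\
f_0(x)=\Theta(x')^\perp\cdot\Theta(x''),\qquad
f_1(x)=-\Theta(x')\cdot\Delta\Theta(x'').
\end{gather*}
Assume first that $q=3$. A test function touching $\underline u$ from
above at $(x,t)$ also touches the $C^2$ function $w\le\underline u$
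obtained by freezing a minimizer $(\sigma,k)$ of $P(x',t)$. At this
point, \eqref{clock} and $2q-2\ge q$ give
\begin{gather*}
|\partial_tw-\Delta w-f_0-f_1|\le CAR^q,\\
|D_{x'}w|=2qAR^{2q-1},\qquad|D_{x''}w-V''|\le C(r'')^{q-1}R^q.
\end{gather*}
Since $((r'')^{q-1}R^q)^\alpha\le(r'')^q+R^q$, we get
\[
\partial_tw-\Delta w+H_0(Dw-V)
\le f_0+f_1+C_2A\big((r'')^q+R^q\big)-A^{1+\alpha}R^q,
\]
where $R\ge r'$ and $C_2$ does not depend on $A$.

For $\overline u$ we freeze a minimizer of $P(x'',t)$, so that now
$R\ge r''$. The bound on $\partial_tw-\Delta w$ is unchanged, while
$|D_{x'}w|\le C(r')^{q-1}R^q$ and $|D_{x''}w-V''|=2qAR^{2q-1}$. Hence
\[
\partial_tw-\Delta w+H_0(Dw-V)
\ge f_0+f_1-C_2A\big((r')^q+R^q\big)+A^{1+\alpha}R^q.
\]
Fix $A$ with $A^\alpha\ge4C_2$, and set
\[
f=f_0+f_1+2C_2A\big((r'')^q-(r')^q\big),\qquad
\delta(x)=C_2A\big((r')^q+(r'')^q\big).
\]
We have shown that, in the viscosity sense,
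\begin{equation}\label{strict}
\begin{aligned}
\partial_t\underline u-\Delta\underline u+H_0(D\underline u-V)&\le f-\delta,\\
\partial_t\overline u-\Delta\overline u+H_0(D\overline u-V)&\ge f+\delta.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: proof of (i).}
For $q=2$ we have $\alpha=2/3$, but $f_1$ is only bounded. It has mean
zero, so there is a periodic $g\in W^{2,2}\cap C^1$ with
$-\Delta g=f_1$. For $\underline u$, the frozen function $w-g$ is $C^1$
and satisfies, in the sense of distributions,
\[
|(\partial_t-\Delta)(w-g)-f_0|
\le CA\big(|x'-\gamma_\sigma-k|^2+|t-\sigma|\big).
\]
The same holds for $\overline u$, with $x''$ in place of $x'$. These
bounds are continuous, so by mollification they hold in the viscosity
sense. The computation of Step 2 then shows that $\underline u-g$ and
$\overline u-g$ are a sub- and a supersolution for the Hamiltonian
\[
H(x,p)=H_0\big(p+Dg(x)-V(x)\big)-(f-f_1)(x).
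\]
It is uniformly continuous, and $2/3$-H\"older in $p$. Let $u$ be the
solution starting from $\underline u(\cdot,0)-g$. By \eqref{order} and
comparison,
\[
\underline u(x,t)\le u(x,t)+g(x)\le\overline u(x,t+\pi)-1.
\]
So $u(x^*,l\pi)+g(x^*)$ is at least $1$ for even $l$ and at most $-1$ for
odd $l$.

\smallskip\noindent\emph{Step 4: proof of (ii).}
We remove the dependence on $x$ by encoding $V(x)$ in the gradient with
respect to additional variables $y$. The next lemma is proved below.

\begin{lemma}\label{lem:code}
Let $\mathcal K\subset\T^d$ be compact and nonempty, and let
$\varrho=\dist(\cdot,\mathcal K)/(2\sqrt d)$. Let $V:\T^d\to\R^d$ be
continuous with $|V|\le C_0\varrho$, and let $\alpha\in(0,1)$ and
$M,c_1>0$. There are $N$, a continuous map
$\mathcal D:\R^{2N}\to\R^d$, and $\chi,\psi\in C^2(\T^d\times\T^{2N})$
vanishing for $x\in\mathcal K$, with $|\psi|\le1/4$, such that both
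functions $w=\chi\pm\psi$ satisfy
\[
M\big|V+D_xw-\mathcal D(D_yw)\big|^\alpha\le\Delta\psi+c_1\varrho^3.
\]
\end{lemma}

We take $q=3$, $\mathcal K=\mathcal K_0\times\mathcal K_0$, $M=2A$, and
$c_1$ such that $c_1\varrho^3\le\delta$. We have
$|H_0(p)-H_0(\tilde p)|\le2A|p-\tilde p|^\alpha$. By \eqref{strict},
$\underline u+\chi+\psi$ and $\overline u+\chi-\psi$ are therefore a sub-
and a supersolution of
\[
\partial_tu-\Delta u+H_0\big(D_xu-\mathcal D(D_yu)\big)=f-\Delta\chi
\quad\text{on }\T^{2n+2N}.
\]
This equation has the required form. The solution starting from
$\underline u(\cdot,0)+\chi+\psi$ lies between $\underline u+\chi+\psi$
and $\overline u(\cdot,\cdot+\pi)+\chi-\psi-\frac12$. So $u(x^*,y,l\pi)$
is at least $1$ for even $l$ and at most $-\frac12$ for odd $l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
\emph{Step 1: scales and codes.}
For a large $\Lambda$ and $k\ge0$, set
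\[
r_k=2^{-\Lambda^k},\qquad h_k=r_{k+2},\qquad
\Omega_k=\{r_{k+1}<\varrho<2r_k\},\qquad B_0=M(4C_0)^\alpha.
\]
The $\Omega_k$ cover the complement of $\mathcal K$, and those whose
indices have the same parity are disjoint. Write $V=\sum V_k$, with $V_k$
continuous, compactly supported in $\Omega_k$, and $|V_k|\le2C_0r_k$.

Apply Lemma~\ref{lem:snow} to the ball $S=\{|a|\le C_0\}$, with
$q=2\Lambda^2/\alpha$. We translate the embedding, split its coordinates
into positive and negative parts, and dilate it. This gives continuous
maps $\Sigma:S\to[0,\infty)^N$ and $\Xi:\R^N\to\R^d$, with $\Sigma(0)=0$
and $\Xi(0)=0$, such that for every $k$
\begin{equation}\label{decode}
|z-\Sigma(a)|_\infty\le(B_0+1)r_k^{\alpha/2}
\quad\Longrightarrow\quad|\Xi(z)-a|\le h_k.
\end{equation}
Let $\Xi_k$ be $\Xi$ followed by the projection on the ball of radius
$2C_0r_k$. Choose $E^k\in C_c^\infty(\Omega_k;[0,\infty)^N)$ with
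$|E^k-\Sigma(V_k)|_\infty\le r_k^{\alpha/2}$, and
$\zeta_k\in C_c^\infty(\Omega_k;[0,1])$ equal to $1$ on the support of
$E^k$.

\smallskip\noindent\emph{Step 2: the construction.}
Let $\kappa_k=h_k^\alpha/N$. By rounding the corners of a triangular
wave, we find smooth $1$-periodic functions $s_k$ and $z_k$ with
\[
|s_k'|\le1,\qquad|s_k''|\le C/\kappa_k,\qquad|z_k'|\le\kappa_k,\qquad
-\kappa_k\le z_k''\le1,
\]
and $z_k''=1$ wherever $|s_k'|\ne1$. Write
$y=(y^0,y^1)\in\T^N\times\T^N$, and let $y^k$ stand for $y^0$ or $y^1$
according to the parity of $k$. We use the same convention for
$\pi\in\R^{2N}$. For a large integer $1/\eps_k$, set
$\lambda_k=r_k^{\alpha/2}\kappa_k\eps_k$ and
\begin{gather*}
\chi_k=\lambda_k\eps_k\sum_{i=1}^NE_i^k(x)\,s_k(y_i^k/\eps_k),\qquad
\psi_k=B_0r_k^\alpha\eps_k^2\,\zeta_k(x)\sum_{i=1}^Nz_k(y_i^k/\eps_k),\\
\mathcal D_k(\pi)=\Xi_k\big(|\pi_1^k|/\lambda_k,\dots,|\pi_N^k|/\lambda_k\big).
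\end{gather*}
The second derivatives in $y$ of $\chi_k$ and $\psi_k$ are
$O(r_k^{\alpha/2})$. The functions themselves, and their other
derivatives up to order two, tend to $0$ uniformly as $\eps_k\to0$. We
choose the $\eps_k$ inductively so that, with $w_k=\chi_k\pm\psi_k$,
these quantities are at most $h_k$ and
\[
|D_xw_k|+|\Delta_x\psi_k|+\sum_{l<k}|\mathcal D_l(D_yw_k)|\le h_k.
\]
This is possible because $\mathcal D_l(0)=0$. Then $\chi=\sum\chi_k$ and
$\psi=\sum\psi_k$ converge in $C^2$, $|\psi|\le1/4$, and
$\mathcal D=\sum\mathcal D_k$ converges uniformly.

\smallskip\noindent\emph{Step 3: the inequality.}
Let $x\in\Omega_k$. We always have $\Delta_y\psi_k\ge-B_0h_k^\alpha$ and
\[
\big|\lambda_k^{-1}\partial_{y_i^k}w_k-E_i^ks_k'(y_i^k/\eps_k)\big|
\le B_0r_k^{\alpha/2}.
\]
If $E^k(x)=0$, or if $|s_k'(y_i^k/\eps_k)|=1$ for all $i$, then
\eqref{decode} gives $|V_k-\mathcal D_k(D_yw_k)|\le h_k$. Otherwise
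$\Delta_y\psi_k\ge B_0r_k^\alpha-B_0h_k^\alpha$, while
$|V_k-\mathcal D_k(D_yw_k)|\le4C_0r_k$. In both cases,
\[
M|V_k-\mathcal D_k(D_yw_k)|^\alpha\le\Delta_y\psi_k+(M+B_0)h_k^\alpha.
\]
Since $\sum_{l\ge k+2}|\mathcal D_l|\le4C_0h_k$, it follows that
\[
M\Big|V_k+D_xw_k-\sum_{l\equiv k\ (2)}\mathcal D_l(D_yw_k)\Big|^\alpha
\le\Delta\psi_k+Ch_k^\alpha,
\]
with $C$ independent of $\Lambda$. On $\Omega_k$ we have
$h_k^\alpha=r_{k+1}^{\Lambda\alpha}\le2^{3-\Lambda\alpha}\varrho^3$, so
$Ch_k^\alpha\le c_1\varrho^3/2$ if $\Lambda$ is large.

A point $x$ belongs to at most one $\Omega_k$ of each parity, and then
$D_{y^k}w=D_{y^k}w_k$. If it belongs to none of a given parity, all the
terms of that parity vanish. We add the two parities and use the
subadditivity of $s\mapsto s^\alpha$ to conclude.
\end{proof}

\end{document}
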